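# A sharp threshold for chaos in the weakly damped flexible shaft rotating-lifting system of a silicon crystal puller

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irregular swing of the crystal seed disturbs the growth of mono-silicon in a Czochralski puller. Ren, Zhou and Grebogi modeled the flexible shaft rotating-lifting (FSRL) system as a forced rotating pendulum and used the Melnikov method to find a region where chaos is possible. The aim of this paper is to determine the actual boundary of chaos for small damping $c$ and small eccentricity $A$. An explicit number $R(\Omega)$ is derived for every rotation speed $\Omega>0$. When $A/c$ stays below $R(\Omega)$, every solution is proved to converge to one of finitely many periodic solutions. When $A/c$ stays above it, there is a horseshoe, and strange attractors occur at the transition. The least eccentricity that produces chaos is therefore $(R(\Omega)+o(1))c$ as $c\to0$. The main tool is a Bendixson criterion for maps, which needs no twist or nondegeneracy condition at the resonances. The same proof shows that the classical Melnikov thresholds of the forced pendulum and the double-well Duffing oscillator are asymptotically sharp.

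## 1. Introduction

In the Czochralski process, a silicon seed hangs from a flexible shaft that rotates while it is slowly raised from the melt. A small eccentricity of the drive makes the seed swing, and irregular swing can spoil the crystal. The designer therefore needs to know for which parameters such motion is impossible.

Ren, Zhou and Grebogi [1] derived a model of the swing, computed the Melnikov function of the homoclinic orbits of the vertical position, and found several routes to chaos numerically. In a later work [2], they designed an impulse control on the premise that a negative Melnikov function eliminates chaos. Two gaps remain. First, the model has a second pair of homoclinic orbits, as related rotating pendulums do [3], and this pair can produce chaos first. Second, a Melnikov function without zeros only keeps the primary branches of the manifolds of one saddle apart. It says nothing about subharmonic resonances or the motion inside the wells.

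The second gap is not special to this model. The classical theory [4] proves chaos above the threshold. The closest work below the threshold is that of Morozov and Shil'nikov [5–7]. They showed that only finitely many resonances survive in a region filled with closed orbits, and described these resonances by averaged equations. Individual subharmonics are studied in [8,9], and convergence of all solutions is known for Duffing-type equations under sufficiently small forcing [10]. Recent work still checks the absence of chaos below the threshold numerically [11]. We know of no proof of convergence that reaches the homoclinic threshold. Such a proof must cover the bifurcation values of $A/c$, resonances without twist, resonant centers, and the separatrix layers. This paper gives one.

Section 2 recalls the model, and Section 3 analyzes the unperturbed system. Section 4 derives the threshold and states the main theorem. Section 5 proves that there is no chaos below the threshold. Section 6 gives consequences for the routes to chaos and for other oscillators, and Section 7 concludes.

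## 2. The system configuration and mathematical model

The seed is a point mass on a shaft of length $l$, suspended from a rotating disk. Let $\Omega$ be the rotation speed in units of $\sqrt{g/l}$, let $A$ be the eccentricity in units of $l$, and let $c>0$ be the dimensionless damping. The model of [1] for the swing angle $x$ is

$$\dot x=y,\qquad \dot y=-V'(x)-cy+Ap(t),\tag{1}$$

$$V(x)=\tfrac14\Omega^2\cos2x-\cos x,\qquad p(t)=\Omega^2\cos\Omega t .$$

The phase space is the cylinder, with $x$ taken modulo $2\pi$. Put $T=2\pi/\Omega$, $\rho=A/c$ and $H=y^2/2+V(x)$. The time-$T$ map $P$ is analytic in $(x,y,c,\rho)$, and

$$\det DP=e^{-cT},\qquad \dot H=c\,y\,(\rho p-y).\tag{2}$$

Suppose that $c\le1$ and $\rho\le\rho_1$. Let $q(t)=\int_0^tp$, $v=y-\rho cq$ and $\tilde H=v^2/2+V$. Then

$$\dot{\tilde H}=c\,(-v^2-\rho cqv+\rho qV')\le c\,(C-\tilde H),\tag{3}$$

where $C$ depends only on $\Omega$ and $\rho_1$. Since $\tilde H=H$ at multiples of $T$, every orbit of $P$ enters the compact set $D=\{H\le C+1\}$ and stays there. By *chaos* we mean positive topological entropy of $P$ on $D$.

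## 3. Analysis of the unperturbed system

For $c=A=0$, the equilibria are as follows.

(i) The point $(\pi,0)$ is a saddle for every $\Omega$, with exponents $\pm\beta$, where $\beta=\sqrt{\Omega^2+1}$.

(ii) For $\Omega\le1$, the origin is a center. It is degenerate when $\Omega=1$.

(iii) For $\Omega>1$, the origin is a saddle with exponents $\pm\alpha$, where $\alpha=\sqrt{\Omega^2-1}$. There are two nondegenerate centers at $\cos x=\Omega^{-2}$.

The *inner* homoclinic loops of the origin and the *outer* loops of $(\pi,0)$ are

$$\begin{aligned}
\text{inner:}&\quad \tan\tfrac{x_0}2=\pm\alpha\operatorname{sech}\alpha t, &y_0&=\mp\frac{2\alpha^2\sinh\alpha t}{\alpha^2+\cosh^2\alpha t},\\
\text{outer:}&\quad \tan\tfrac{x_0}2=\pm\beta^{-1}\sinh\beta t, &y_0&=\pm\frac{2\beta^2\cosh\beta t}{\beta^2+\sinh^2\beta t}.
\end{aligned}$$

For each loop, define $S=\int y_0^2\,dt$ and $Y=\left|\int y_0e^{i\Omega t}dt\right|$. The energy relations on the inner and outer loops are $y^2=4\sin^2\frac x2\,(\Omega^2\cos^2\frac x2-1)$ and $y^2=4\cos^2\frac x2\,(1+\Omega^2\sin^2\frac x2)$. Integrating $y\,dx$ gives

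$$S_{\rm in}=4\Big(\alpha-\frac{\operatorname{arsinh}\alpha}{\Omega}\Big),\qquad S_{\rm out}=4\Big(\beta+\frac{\operatorname{arsinh}\Omega}{\Omega}\Big).$$

To find $Y$, take the upper signs. The inner $y_0$ changes sign under $t\mapsto t+i\pi/\alpha$. Its poles in this strip are $\alpha t=i\pi/2\pm\operatorname{arsinh}\alpha$, with residues $\pm i$. The outer $y_0$ changes sign under $t\mapsto t+i\pi/\beta$. Its poles are $\beta t=i\pi/2\pm\operatorname{arsinh}\Omega$, both with residue $-i$. The residue theorem gives

$$Y_{\rm in}=2\pi|\sin\psi_{\rm in}|\operatorname{sech}\frac{\pi\Omega}{2\alpha},\qquad Y_{\rm out}=2\pi|\cos\psi_{\rm out}|\operatorname{sech}\frac{\pi\Omega}{2\beta},$$

where $\psi_{\rm in}=(\Omega/\alpha)\operatorname{arsinh}\alpha$ and $\psi_{\rm out}=(\Omega/\beta)\operatorname{arsinh}\Omega$.

We call a connected component of a set $\{H=h\}$ a *level*. A level is a closed orbit, a center, or a separatrix consisting of one saddle and two loops. A closed orbit is *resonant* if its period is a rational multiple of $T$. In each family of closed orbits the period is analytic in $h$, and it tends to infinity at a separatrix. Hence it is not constant, and only countably many closed orbits are resonant.

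A *tube* about a level $\Lambda$ is the component of $\{h_1<H<h_2\}$ that contains $\Lambda$, where $h_1<H(\Lambda)<h_2$. Every level has arbitrarily thin tubes bounded by finitely many nonresonant closed orbits. Each boundary orbit divides the cylinder into two sides, and the tube is the intersection of one side of each.

## 4. Parameter region of chaos existence

The Melnikov function of a loop, divided by $c$, is

$$M(t_0)=\int_{-\infty}^{\infty}y_0(t)\,[\rho p(t+t_0)-y_0(t)]\,dt=\rho\Omega^2Y\cos(\Omega t_0+\chi)-S,\tag{4}$$

with a constant phase $\chi$. It is everywhere negative exactly when $\rho<S/(\Omega^2Y)$. We obtain two thresholds,

$$R_{\rm in}=\frac{2\left(\alpha-\Omega^{-1}\operatorname{arsinh}\alpha\right)\cosh\frac{\pi\Omega}{2\alpha}}{\pi\Omega^2|\sin\psi_{\rm in}|},\qquad
R_{\rm out}=\frac{2\left(\beta+\Omega^{-1}\operatorname{arsinh}\Omega\right)\cosh\frac{\pi\Omega}{2\beta}}{\pi\Omega^2|\cos\psi_{\rm out}|}.$$

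The first is the one that follows from Eq. (13) of [1]. Set $R_{\rm in}=\infty$ for $\Omega\le1$, and define

$$R(\Omega)=\min\{R_{\rm in},R_{\rm out}\}.\tag{5}$$

This number is always finite. For $\Omega\le1$, we have $0<\psi_{\rm out}<0.9$. For $\Omega>1$, write $\Omega=\cosh u=\sinh v$, so that $\psi_{\rm in}=u\coth u$ and $\psi_{\rm out}=v\tanh v$. Then

$$0<\psi_{\rm in}-u<1,\qquad 0<v-\psi_{\rm out}<1/e,\qquad 0<v-u<0.9 .$$

Hence $|\psi_{\rm in}-\psi_{\rm out}|<\pi/2$, and the two denominators cannot vanish together.

**Theorem 1.** *Fix $\Omega>0$ and $0<\eta<R=R(\Omega)$. There are $\varepsilon>0$ and an integer $N$ such that the following statements hold for $0<c\le\varepsilon$.*

*(i) If $0\le A\le(R-\eta)c$, then $P$ has finitely many periodic points, and their periods divide $N$. Every solution of (1) converges to a periodic solution, and the topological entropy is zero.*

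*(ii) If $(R+\eta)c\le A\le\varepsilon$, then $P$ has a transverse homoclinic orbit and positive entropy.*

*(iii) For a set of $A$ of positive measure in the interval $|A-Rc|<\eta c$, the map $P$ has a strange attractor.*

*In particular, the infimum $A_*(c)$ of the amplitudes $A\geq 0$ that produce chaos satisfies*

$$\lim_{c\to0}A_*(c)/c=R(\Omega).$$

The new statement is (i), which is proved in Section 5. Parts (ii) and (iii) follow from known theory.

*Proof of (ii) and (iii).* Take a loop that attains the minimum in (5). The suitably normalized distance between its perturbed manifolds is smooth in $(t_0,A,c)$ and equals [4, Sec. 4.5]

$$d=\Omega^2Y\,[A\cos(\Omega t_0+\chi)-Rc]+O(A^2+c^2).$$

If $A\ge(R+\eta)c$ and $A$ is small, then $d/A$ has simple zeros. The Smale–Birkhoff theorem gives (ii).

Next, apply the implicit function theorem to $d/c=\partial_{t_0}d/c=0$ in the unknowns $(t_0,\rho)$. It gives a homoclinic tangency at $A=Rc+O(c^2)$, where $\partial_{t_0}^2d\ne0$ and $\partial_Ad\neq0$. The tangency is therefore quadratic and unfolds generically.

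We use the theorem of Mora and Viana [12]. It states that a smooth generic unfolding of a quadratic tangency of a dissipative saddle has strange attractors for a parameter set of positive measure, arbitrarily near the tangency, provided that the saddle has $C^k$ linearizing coordinates for a fixed large $k$. Here the multipliers satisfy $\mu_s\mu_u=e^{-cT}<1$, so

$$-\ln\mu_s/\ln\mu_u=1+cT/\ln\mu_u .$$

Any resonance between them thus has order at least a constant times $1/c$. For small $c$, Sternberg's theorem supplies the coordinates, and (iii) follows. ∎

## 5. Dynamical behaviors below the threshold

Put $\rho_1=R-\eta$. All constants, and all smallness conditions on $c$, are uniform in $\rho\in[0,\rho_1]$. Let $P_0$ be the unperturbed map. For fixed $n$, we have $P^n=P_0^n+O(c)$ on compact sets, together with derivatives. Orbits of $P$ are forward orbits.

Call a level *tame* if it has a tube $U$ and an integer $m$, both independent of $c$, such that for all small $c$:

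* **(T1)** every limit point of an orbit of $P$ contained in $U$ is a fixed point of $P^m$;
* **(T2)** no smooth simple closed curve consists of periodic points whose orbits lie in $U$.

Thinner tubes inherit both properties. We show that every level is tame and then assemble the global picture.

### 5.1 Nonresonant orbits

The first lemma is a form of the passage through nonresonant levels used in [5,6].

**Lemma 1.** *Let $\Gamma$ be a nonresonant closed orbit. There is a tube about $\Gamma$ such that, for small $c$, every orbit of $P$ eventually stays outside it and on one side of $\Gamma$. In particular, $\Gamma$ is tame and contains no periodic point of $P$.*

*Proof.* Let $y_0(t)$ be the unperturbed velocity on $\Gamma$. An irrational linear flow on the torus is uniquely ergodic, and $p$ has zero mean. Hence the time average of $y_0(\rho p-y_0)$ converges to $-\langle y_0^2\rangle<0$, uniformly in the initial point. By (2) and continuity, there are $n$, $\mu>0$ and a tube $|H-H(\Gamma)|<3\delta$ on which

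$$H\circ P^n-H\le-\mu c .$$

Let $\hat H$ equal $H-H(\Gamma)$ in this tube, and extend it by the constants $\pm3\delta$ on the two sides. On $D$, each iteration changes $\hat H$ by $O(c)$. Where $|\hat H|\le2\delta$, the map $P^n$ lowers $\hat H$ by at least $\mu c$.

Along an orbit of $P^n$ in $D$, therefore, either $\hat H>2\delta$ forever, or $\hat H$ falls below $-2\delta$ and never again exceeds $-2\delta+O(c)$. So all late iterates of $P$ satisfy $\hat H>\delta$, or all satisfy $\hat H<-\delta$. ∎

### 5.2 Separatrices

The following lemma is the only place where the assumption $\rho_1<R$ is used.

**Lemma 2.** *A separatrix is tame if $M\le-\mu<0$ on both of its loops for all $\rho\in[0,\rho_1]$.*

*Proof.* Move the saddle to $x=0$, and write $V''(0)=-\lambda^2$. The saddle continues to a $T$-periodic solution $\xi$ with $\xi,\dot\xi=O(c)$. For another solution $x$, put

$$u=x-\xi,\qquad w=(u,\dot u),\qquad E=\dot u^2/2+V(u).$$

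In a small disc $B_r=\{|w|\le r\}$ we have

$$\dot E=-c\dot u^2+\dot u\,[V'(u)+V'(\xi)-V'(u+\xi)]=O(c|w|^2),$$

$$\frac{d}{dt}(u\dot u)=\dot u^2+\lambda^2u^2+O(|w|^3+c|w|^2)\ge C^{-1}|w|^2 .$$

It follows that $\int|w|^2dt\le Cr^2$ over any stay in $B_r$, however long. During such a stay, $E$ changes by $O(cr^2)$.

For small $r$, each loop crosses $\partial B_r$ twice, transversally. Consider a solution that remains in a thin tube about the separatrix. Whenever it leaves $B_r$, it follows one of the loops and returns after a bounded time. By (2), this excursion changes $H$ by

$$c\,[M(t_0)+O(r)+o(1)]$$

for some $t_0$. The term $O(r)$ accounts for the tails of the integral (4). The term $o(1)$ tends to zero with $c$ and the width of the tube, for fixed $r$. At both ends of the excursion, $E-H=O(cr+c^2)$.

Choose first $r$, then the tube and $c$, small enough. An excursion and the following stay in $B_r$ then lower $E$ by at least $\mu c/2$. Since $E$ is bounded, there are only finitely many excursions.

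The solution thus ends in $B_r$, with $\int^\infty|w|^2dt<\infty$. As $\dot w$ is bounded, $w\to0$. Every orbit contained in the tube converges to the saddle fixed point, which gives (T1) and (T2). ∎

### 5.3 A Bendixson criterion for maps

The averaged flow near a resonance has negative divergence. It may, however, have degenerate equilibria, so its phase portrait need not persist for the map. We avoid this difficulty by proving a Bendixson criterion for the map itself. Interpolating a map by a vector field is a standard device [13], and closing an almost recurrent trajectory is familiar from Bendixson criteria for flows [14].

Let $Z_b$ be either the disc $|z|\le b$ or the flat annulus $\{(\varphi,J):\varphi\in\mathbb R/2\pi\mathbb Z,\ |J|\le b\}$.

**Lemma 3.** *There is an absolute constant $\kappa>0$ with the following property. Let $F=\mathrm{id}+\Delta$ be smooth on $Z_b$, with $\det DF\equiv e^{-\sigma}$ and $\sigma>0$. Suppose that*

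$$\|D\Delta\|\le L,\qquad|\Delta|\le Lb,\qquad \sup\|D^2\Delta\|\cdot\sup|\Delta|\le K\le L\le\kappa,$$

$$L(L^2+K)\le\kappa\sigma.\tag{6}$$

*In the annulus, suppose also that the $J$-component $\Delta_2$ satisfies*

$$(\sigma+L^2)\,b\le\kappa\left|\int_0^{2\pi}\Delta_2(\varphi,0)\,d\varphi\right|.\tag{7}$$

*Then every limit point of an orbit contained in $Z_{b/2}$ is fixed, and $Z_{b/2}$ contains no smooth simple closed curve of fixed points.*

*Proof.* All implied constants are absolute. Put $B=D\Delta$ and

$$X=\Delta-\tfrac12B\Delta .$$

Then $\|DX\|\le2L$, and $X$ has the same zeros as $\Delta$.

*Step 1: the divergence.* The identity $\det(\mathrm{id}+B)=e^{-\sigma}$ gives

$$\operatorname{tr}B-\tfrac12\operatorname{tr}B^2=-\sigma+O(L^3).$$

It also shows that $\operatorname{tr}B+\det B$ is constant, so $\nabla(\operatorname{tr}B)\cdot\Delta=O(LK)$. By (6),

$$\operatorname{div}X=\operatorname{tr}B-\tfrac12\operatorname{tr}B^2-\tfrac12\nabla(\operatorname{tr}B)\cdot\Delta\in[-2\sigma,-\sigma/2].$$

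*Step 2: interpolation.* For $z\in Z_{b/2}$ with $\Delta(z)\ne0$, join $z$ to $F(z)$ by the arc

$$\gamma(s)=z+s\Delta+\tfrac12s(s-1)B\Delta,\qquad0\le s\le1,$$

where $\Delta$ and $B$ are evaluated at $z$. This arc lies in the interior of $Z_b$. Taylor's formula gives

$$X(\gamma(s))=\Delta+(s-\tfrac12)B\Delta+O\big((L^2+K)|\Delta|\big)=\gamma'(s)+O\big((L^2+K)|\Delta|\big).$$

Also $|\gamma'|\ge|\Delta|/2$. Hence there is an absolute constant $C_0$ such that, with $\tau=C_0(L^2+K)$,

$$|X\times\gamma'|\le\tfrac12\tau\,X\cdot\gamma',\qquad X\cdot\gamma'>0 .$$

*Step 3: no closed curves.* We claim that no piecewise smooth simple closed curve in the interior of $Z_b$ satisfies

$$|X\times\gamma'|\le\tau\,X\cdot\gamma'.\tag{8}$$

For such a curve, the absolute flux of $X$ would be at most $\tau$ times its circulation.

If the curve bounds a region of area $a$, Green's theorem shows that the absolute flux is at least $\sigma a/2$ and the circulation is at most $4La$. This contradicts (6) when $\kappa$ is small.

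Otherwise the curve winds around the annulus. Apply Green's theorem between the curve and the boundary $J=b$, and again between this boundary and $J=0$. Up to sign, the flux through the curve is

$$\int_0^{2\pi}\Delta_2(\varphi,0)\,d\varphi+O\big((\sigma+L^2)b\big).$$

By (7), its absolute value is at least $\sigma b$. The circulation is $O(Lb)$, and $\tau Lb=O(\kappa\sigma b)$ by (6). This is again a contradiction.

A closed curve of fixed points would satisfy (8), since $X$ vanishes on it. The second assertion of the lemma follows.

*Step 4: closing an orbit.* Suppose that an orbit $z_n$ in $Z_{b/2}$ has a limit point $z_*$ with $\Delta(z_*)\ne0$. Then no $z_n$ is fixed. Choose $n'\ge n+2$ with $z_n$ and $z_{n'}$ very close to $z_*$.

Add $(1-s)(z_{n'}-z_n)$ to the arc from $z_n$ to $z_{n+1}$. The new arc runs from $z_{n'}$ to $z_{n+1}$. It satisfies (8) with $X\cdot\gamma'>0$, because the correction is arbitrarily small while $|X|$ is bounded below on this arc.

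Together with the arcs from $z_{n+1}$ to $z_{n'}$, it forms a closed curve satisfying (8). This curve is locally injective, also at its corners, since all one-sided tangents have positive scalar product with $X$. A shortest parameter interval whose endpoints have the same image therefore gives a simple closed curve. This contradicts Step 3. ∎

### 5.4 Resonant orbits

**Lemma 4.** *Every resonant closed orbit is tame.*

*Proof.* Use action-angle variables $(\varphi,I)$, with frequency $\omega(I)>0$ and $2\pi I=\oint y\,dx>0$. At the resonance, $mT\omega(I_0)=2\pi n$ for some positive integers $m,n$. The map $F=P^m$ has the form

$$\varphi'=\varphi+\nu(I)+cf,\qquad I'=I+cg,$$

where $\nu(I)=mT\omega(I)-2\pi n$, and $f,g$ are analytic.

At $c=0$, Eq. (2) gives $g=\omega^{-1}\int_0^{mT}y_0(\rho p-y_0)\,dt$. The averages of $y_0(t)$ and $y_0(t)^2$ over the initial angle do not depend on $t$, and $p$ has zero mean. Hence

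$$\frac1{2\pi}\int_0^{2\pi}g\big|_{c=0}\,d\varphi=-mTI.\tag{9}$$

Now put $J=(I-I_0)/\sqrt c$ and $b=\delta/\sqrt c$, with $c\le\delta^2$. The annulus $Z_b$ is the neighborhood $|I-I_0|\le\delta$, whose size does not depend on $c$. In the new variables,

$$\Delta=\big(\nu(I_0+\sqrt c\,J)+cf,\ \sqrt c\,g\big).$$

With constants independent of $\delta$, we have $|\Delta|=O(\delta)$, and both $D\Delta$ and $D^2\Delta$ are $O(\sqrt c)$. We may therefore take

$$L=C_1\sqrt c,\qquad K=C_2\delta\sqrt c,\qquad\sigma=mTc.$$

The left side of (6) is $O(\delta c)$. The left side of (7) is $O(\delta\sqrt c)$, while by (9) the integral in (7) equals $-\sqrt c\,(2\pi mTI_0+O(c))$. For a small fixed $\delta$, Lemma 3 applies for all small $c$. It gives (T1) and (T2) in the tube $|I-I_0|<\delta/2$. ∎

No condition on $\omega'(I_0)$, or on the zeros of the subharmonic Melnikov function, has been used.

### 5.5 Centers

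**Lemma 5.** *Every nondegenerate center is tame.*

*Proof.* The Birkhoff normal form converges in one degree of freedom [15]. So there is an analytic area-preserving coordinate $w=re^{i\varphi}$ in which

$$P_0(w)=e^{iT\omega(I)}w,\qquad I=r^2/2,$$

with $\omega$ analytic and not constant. Put $\theta=T\omega(0)$.

*Case 1: $e^{2i\theta}\ne1$.* The center continues to a fixed point of $P$, which we translate to the origin. Then

$$P(w)=e^{iT\omega(I)}w+ce^{i\theta}(a_1w+a_2\bar w)+O(cr^2+c^2r).$$

The determinant in (2) gives $\operatorname{Re}a_1=-T/2$. Define

$$W=I+c\operatorname{Re}\frac{a_2\bar w^2}{1-e^{-2i\theta}} .$$

Substitution gives $W\circ P-W=-cTI+O(cr^3+c^2r^2)$. Hence all orbits in a small fixed neighborhood converge to the fixed point.

*Case 2: $e^{2i\theta}=1$.* Write

$$F(w)=P^2(w)=e^{i\nu(I)}w+cG(w),\qquad\nu=2T(\omega(I)-\omega(0)).$$

Since $\omega$ is analytic and not constant, $|\nu|\asymp r^{2k}$ for some $k\ge1$. We first confine the orbits to a disc on which Lemma 3 applies.

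We have $I\circ F=I+cg+O(c^2)$, where $g$ is analytic, independent of $c$, and vanishes at $0$. By (9), its angular mean is $-Tr^2$. Let $u$ be the solution of $\partial_\varphi u=g+Tr^2$ with zero angular mean. Then

$$u=O(r),\qquad\partial_\varphi^2u=O(r),\qquad\nabla(u/\nu)=O(r^{-2k}).$$

For $W=I-cu/\nu$ and $r\gg c$, these estimates give

$$W\circ F-W=-cTr^2+O\big(cr^{2k+1}+c^2r^{-2k}\big).$$

Fix a small $\delta$, and put $s=(c/\delta)^{1/(2k+2)}$. For $s/2\le r\le\delta$, the error term is $O(\delta cr^2)$, and $W-I=O(\delta r^3)$. In this range, therefore,

$$W\circ F-W\le-cTr^2/2,\qquad r^2/4\le W\le r^2 .$$

An orbit contained in $r<\delta$ must thus enter the disc $r<s$. If it leaves this disc, its first point outside has $r\le2s$, and $W$ decreases until it returns. So the orbit eventually stays in $r\le4s$.

On the disc of radius $b=8s$, the displacement is $\Delta=(e^{i\nu}-1)w+cG$. We can take $L=C_1s^{2k}$, $K=C_2s^{4k}$ and $\sigma=2Tc$. For fixed $\delta$,

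$$L(L^2+K)=O\big(c^{3k/(k+1)}\big)=O(c^{3/2})=o(\sigma).$$

Lemma 3 now gives (T1) and (T2). ∎

It remains to treat the critical rotation speed.

**Lemma 6.** *For $\Omega=1$, the degenerate center is tame.*

*Proof.* Here $V'$ is odd and $V''(x)=\frac32x^2+O(x^4)$. The operator $d^2/dt^2$ is invertible on functions with $\xi(t+\pi)=-\xi(t)$. The implicit function theorem therefore gives a periodic solution $\xi=-A\cos t+O(Ac)$. For $u=x-\xi$,

$$\ddot u+c\dot u+f(u,t)=0,\qquad f=u\int_0^1V''(\xi+su)\,ds .$$

Let $\bar f(u)$ be the time average of $f$, and put $f_1=\int_0^t(f-\bar f)\,dt'$, which is periodic in $t$. Write $\ell^2=u^2+A^2$. Since $\int_0^1(\xi+su)^2ds\asymp\xi^2+u^2$ and $V'''(x)=O(x)$, for small $\ell$ we have

$$u\bar f\asymp u^2\ell^2,\qquad f=O(|u|\ell^2),\qquad f_1=O(A|u|\ell),\qquad\partial_uf_1=O(A\ell).$$

Define

$$W=\tfrac12\dot u^2+\int_0^u\bar f+\dot uf_1+\tfrac c2u(\dot u+f_1)+\tfrac{c^2}4u^2 .$$

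Differentiation gives

$$\dot W=-\tfrac c2(\dot u^2+u\bar f)-ff_1+\dot u^2\partial_uf_1+\tfrac c2\dot u\,(u\partial_uf_1-f_1).$$

Since $A\le\rho_1c$, the last three terms are $O(c(\ell+c))\,(\dot u^2+u\bar f)$. In a small fixed neighborhood, therefore,

$$\dot W\le-\tfrac c4(\dot u^2+u\bar f).$$

For a solution that remains there, $\dot u^2+u^4$ is integrable and uniformly continuous. Hence the solution converges to $\xi$. ∎

### 5.6 Proof of Theorem 1(i)

By (4), (5) and Lemmas 1, 2 and 4–6, every level is tame. About each level meeting $D$, choose a tube that satisfies (T1) and (T2) and has nonresonant boundary orbits. Finitely many of these tubes cover $D$. Let $N$ be a common multiple of their integers $m$. Take $c$ small enough for all these tubes, and for Lemma 1 on all their boundary orbits.

By Lemma 1, each orbit of $P$ eventually stays on one side of each boundary orbit. It therefore eventually stays in a single tube. By (T1), all its limit points belong to the compact set $\operatorname{Fix}P^N\subset D$.

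This set is finite. Indeed, $DP^N$ is never the identity, by (2). Near a fixed point, one component of $P^N-\mathrm{id}$ thus has nonzero gradient, and its zero set is an analytic arc. On this arc, the other component either has isolated zeros or vanishes identically. So the nonisolated fixed points form a compact one-dimensional manifold.

If this manifold were nonempty, it would contain a simple closed curve. By Lemma 1, the curve would miss all the boundary orbits. It would then lie in one tube, together with the orbits of its points, contrary to (T2).

For any $z$, all limit points of $z_j=P^{jN}z$ are fixed by $P^N$. Hence the distance between $z_j$ and $z_{j+1}$ tends to zero. As there are only finitely many limit points, $z_j$ converges.

Finally, by Poincaré recurrence, every invariant probability measure is supported on $\operatorname{Fix}P^N$. The variational principle gives zero entropy. ∎

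## 6. Routes to chaos and further consequences

### 6.1 The FSRL system

We learn four things from Theorem 1, all for weak damping.

First, the routes to chaos observed in [1] cannot be completed for $A\le(R-\eta)c$. Periods are bounded there independently of $c$, so there is no infinite period-doubling cascade. There is also no chaotic set to undergo a crisis, and no quasi-periodic motion.

Second, in that region the largest Lyapunov exponent is nonpositive for almost every initial condition. By (2), a periodic orbit with a multiplier outside the unit circle is a saddle, and its stable manifold has measure zero.

Third, the inner condition $A/c\ge R_{\rm in}$ of [1] is not necessary for chaos. We have $R_{\rm out}<R_{\rm in}$ for $\Omega\le1$, for $\Omega$ slightly above $1$, and near each of the infinitely many zeros of $\sin\psi_{\rm in}$.

Fourth, no bound on the eccentricity alone excludes chaos. For every $\Omega$ and every small $A>0$, a horseshoe appears once $c$ is small enough.

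The outer loops describe very large swings. For the moderate swings of a real puller, only the inner threshold matters.

**Corollary.** *Let $h<H(\pi,0)$, and let $\rho_1<R_{\rm in}$ be finite. For small $c$ and $0\le A\le\rho_1c$, every solution starting in $\{H\le h\}$ converges to one of finitely many periodic solutions. For $\Omega\le1$, this holds for every finite $\rho_1$.*

*Proof.* Choose a nonresonant closed orbit $\Gamma$ that surrounds $\{H\le h\}$ and lies below the outer separatrix. The proof of Lemma 1 shows that orbits starting in $\{H\le h\}$ never reach $\Gamma$. All levels in the closed disc bounded by $\Gamma$ are tame, so Section 5.6 applies to this disc. ∎

### 6.2 Other oscillators

Apart from Lemma 6, Section 5 does not use the formulas for $V$ and $p$. It therefore proves the following general converse of Melnikov's theorem.

**Theorem 2.** *In (1), let $V$ be any real analytic $2\pi$-periodic function with nondegenerate critical points, such that no level contains two saddles. Let $p$ be continuous and $T$-periodic with zero mean. Suppose that, for $\rho=\rho_1>0$, the Melnikov integral in (4) is negative for every loop and every $t_0$. Then the conclusions of Theorem 1(i) hold for all small $c$ and $0\le A\le\rho_1c$.*

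The proof also covers the Duffing potential $V=x^4/4-x^2/2$ in the plane. Only the absorbing set changes. In place of (3), the function $W=v^2/2+V+cxv/2$ satisfies, for small $c$,

$$\dot W=c\left[-\tfrac12v^2-\tfrac12xV'+\rho qV'+O(c)(1+x^2+v^2)\right]\le c\,(C-W/2).$$

The classical Melnikov integrals [4] then give the exact asymptotic onset of chaos for the forcing $A\cos\omega t$:

$$\lim_{c\to0}\frac{A_*(c)}c=\frac4\pi\cosh\frac{\pi\omega}2\quad\text{(pendulum)},\qquad
\lim_{c\to0}\frac{A_*(c)}c=\frac{4\cosh(\pi\omega/2)}{3\sqrt2\,\pi\omega}\quad\text{(Duffing)}.$$

## 7. Conclusions

The region of possible chaos in the FSRL system has been replaced by a criterion that is both necessary and sufficient in the limit of weak damping and forcing. First, the threshold is the explicit number (5), at every rotation speed including the critical one. Second, below the threshold all solutions become periodic, however degenerate the resonances are. Third, horseshoes and strange attractors first appear at the same value of $A/c$, to leading order.

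The result is asymptotic. The bound $\varepsilon$ depends on $\Omega$ and $\eta$ and has not been computed, so the theorem does not certify a particular damping value such as those simulated in [1]. An explicit bound, and the size of the correction $A_*(c)-Rc$, remain to be determined.
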